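\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The phase-field Willmore flow in higher dimensions]{Global well-posedness and blow-up for a phase-field approximation of the Willmore flow with volume constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase-field approximation of the Willmore flow with volume constraint is shown to be globally well-posed in all space dimensions $N\le 9$, for every semiconvex potential and with no growth condition. For the quartic double well the same is true for $N\le 15$, although the energy is critical for $N=6$. Some restriction on the dimension is necessary: for large $N$ there are smooth double-well potentials, of growth arbitrarily close to quadratic, for which a smooth solution blows up in finite time.
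\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^N$, $N\ge1$, be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. Given a potential $F$ with derivative $f=F'$, we consider the problem
\begin{align}
\partial_t v-\Delta\mu+f'(v)\mu&=M:=\overline{f'(v)\mu}&&\text{in }(0,\infty)\times\Omega,\label{a1}\\
\mu&=-\Delta v+f(v)&&\text{in }(0,\infty)\times\Omega,\label{a2}\\
\nabla v\cdot\nu&=\nabla\mu\cdot\nu=0&&\text{on }(0,\infty)\times\Gamma,\label{a3}\\
v(0)&=v_0&&\text{in }\Omega,\label{a4}
\end{align}
where the bar stands for the average over $\Omega$. This is the $L^2$-gradient flow, at fixed average, of
$$E(v):=\frac12\int_\Omega\big(-\Delta v+f(v)\big)^2\,dx .$$
The model case is the quartic double well $F(r)=(r^2-1)^2/4$, for which $E$ is the diffuse Willmore energy used for vesicle membranes in \cite{DLW}.

Colli and Lauren\c cot \cite{CL1} proved that \eqref{a1}-\eqref{a4} is globally well-posed in $H^2(\Omega)$ when $N\le3$, the potential satisfies
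\begin{equation}\label{a5}
F\in C^3(\RR),\qquad F''\ge-\lambda\quad\text{for some }\lambda\ge0,
\end{equation}
and, in addition, $F\ge0$ and $rF'(r)$ is bounded below. They treated an additional area constraint in \cite{CL2}. For the unconstrained flow, the sharp interface limit was justified for $N=2,3$ by Fei and Liu \cite{FL}. The proof in \cite{CL1} uses that the energy controls $\|v\|_\infty$, which is false for $N\ge4$. If $f$ grows like $|r|^p$, then $E$ is critical with respect to scaling for $p=1+4/(N-4)$, so the quartic potential is supercritical for $N\ge7$. We are not aware of an earlier result on global regularity for arbitrary data, or on blow-up, in the supercritical range.

Our first result goes well into that range. We set
$$W_q:=\{w\in W^{2,q}(\Omega):\nabla w\cdot\nu=0\text{ on }\Gamma\},\qquad a_N:=\sqrt{\frac{(N-1)(N-3)}2}\quad(N\ge4).$$

\begin{theorem}\label{th1}
Let $F$ satisfy \eqref{a5}. Assume either that $N\le9$, or that $N\ge10$ and
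\begin{equation}\label{a6}
F''(r)\le C(1+|r|)^{p-1}\quad\text{with}\quad 1\le p<1+\frac{4}{N-4-a_N}.
\end{equation}
Let $q\in[2,\infty)$, $q>N/2$, and $v_0\in W_q$. Then \eqref{a1}-\eqref{a4} has a unique solution such that, for all $T>0$,
\begin{equation}\label{a7}
v\in C([0,T];L^2(\Omega))\cap L^\infty(0,T;W_q),\qquad \mu\in L^2(0,T;W_2).
\end{equation}
Moreover $v\in C([0,\infty);W_q)$, $\overline{v(t)}=\overline{v_0}$, and
\begin{equation}\label{a8}
E(v(t))+\int_0^t\|\partial_tv\|_2^2\,d\tau=E(v_0),\qquad t\ge0 .
\end{equation}
\end{theorem}

The case $N\le3$, $q=2$ contains the theorem of \cite{CL1}. Since $a_N>N-6$ for $10\le N\le15$, the quartic potential is covered for all $N\le15$.

One would like to remove \eqref{a6} altogether. Our second result shows that this is impossible.

\begin{theorem}\label{th2}
For every $p\in(1,2)$ there is $N_p$ with the following property. Let $N\ge N_p$, let $\Omega$ be the unit ball of $\RR^N$, and let $r_0\ge1$. There are an even potential $F\in C^\infty(\RR)$ with
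\begin{gather*}
F(r)=\tfrac14(r^2-1)^2\ \text{ for }|r|\le r_0,\qquad F''(r)>0\ \text{ for }|r|\ge1,\\
\tfrac12|r|^{p-1}\le F''(r)\le|r|^{p-1}\ \text{ for large }|r|,
\end{gather*}
and a radial $v_0\in C_c^\infty(\Omega)$ whose solution blows up at a time $T_m\le1$:
$$\limsup_{t\to T_m}\|v(t)\|_\infty=\infty,\qquad\text{while}\qquad|v(t,x)|\le C|x|^{-2/(p-1)}\ \text{ for }t<T_m.$$
\end{theorem}

These potentials satisfy all the assumptions of \cite{CL1}. Let $p_c(N)$ be the supremum of the exponents $p$ for which \eqref{a5} and $F''\le C(1+|r|)^{p-1}$ imply the conclusion of Theorem~\ref{th1}. The two theorems show that $p_c(N)=\infty$ for $N\le9$, and that
$$1+\frac{8+4\sqrt2+o(1)}{N}\le p_c(N)\le1+o(1)\qquad\text{as }N\to\infty .$$
We do not determine the smallest dimension in which blow-up occurs, nor the behaviour for the exact quartic potential when $N\ge16$.

Existence is proved in Section~\ref{sec:ex}. Up to the multiplier, $\mu$ solves $\partial_t\mu+(-\Delta+f'(v))^2\mu=0$, and we derive for this equation a Morrey estimate which uses only the lower bound on $f'$. The method combines exponential weights, as in Davies \cite{Da2}, with a weighted positivity in the spirit of Maz'ya's for $\Delta^2$ \cite{Ma}. Uniqueness is the subject of Section~\ref{sec:un}. Theorem~\ref{th2} is proved in Section~\ref{sec:bu}. Singularities are known for other supercritical equations with coercive energy, see e.g.\ \cite{MRRS}, but here no blow-up profile is constructed. We treat $2/N$ as a semiclassical parameter. H\"ormander's obstruction to local solvability \cite{Ho}, in the semiclassical form of \cite{Zw,DSZ}, then shows that a scale-invariant norm of a regular solution can never take a certain value. Blow-up follows by connectedness.

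\section{Existence}\label{sec:ex}

\subsection{Local solutions and the energy}

Let $A=-\Delta$ with domain $W_q$, and let $\|\cdot\|_{k,q}$ be the norm of $W^{k,q}(\Omega)$. The operator $-A^2$ generates an analytic semigroup in $L^q(\Omega)$ and the domain of $(1+A)^{1/2}$ is $W^{1,q}(\Omega)$; see \cite{Am,He} for these standard facts. Hence, for bounded $t>0$,
\begin{equation}\label{b1}
\begin{split}
\|e^{-tA^2}g\|_{k,q}&\le Ct^{-k/4}\|g\|_q\quad(k=2,3),\\
\|Ae^{-tA^2}g\|_{2,q}&\le Ct^{-3/4}\|g\|_{1,q}.
\end{split}
\end{equation}
The integral form of \eqref{a1}-\eqref{a4} is
\begin{equation}\label{b2}
v(t)=e^{-tA^2}v_0-\int_0^t\Big[Ae^{-(t-\tau)A^2}f(v)+e^{-(t-\tau)A^2}\big(f'(v)\mu-M\big)\Big]d\tau .
\end{equation}
We write $L:=A+f'(v)$, so that \eqref{a1} reads $\partial_tv=M-L\mu$.

\begin{lemma}\label{le1}
Assume \eqref{a5}, and let $q$ and $v_0$ be as in Theorem~\ref{th1}. Then \eqref{b2} has a unique maximal solution $v\in C([0,T_m);W_q)$. The time $T_m$ is lower semicontinuous in $v_0$, the solution depends continuously on $v_0$ on compact subintervals of $[0,T_m)$, and $\|v(t)\|_{2,q}$ is unbounded if $T_m<\infty$. Before time $T_m$, it solves \eqref{a1}-\eqref{a4}, has constant average, and satisfies \eqref{a7}, \eqref{a8}, and
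\begin{equation}\label{b3}
\partial_t\mu=L\,\partial_tv\quad\text{in }L^2(0,T;W_2').
\end{equation}
Finally, $v\in C((0,T_m);W_{\tilde q})$ for every finite $\tilde q\ge q$.
\end{lemma}

\begin{proof}
Since $q>N/2$, $W_q$ is embedded in $L^\infty\cap W^{1,2q}$. Thus $v\mapsto f(v)\in W^{1,q}$ and $v\mapsto f'(v)\mu\in L^q$ are Lipschitz on bounded subsets of $W_q$. The first assertions follow from \eqref{b1} and the contraction principle.

The map $v\mapsto f(v)$ is also continuous from $W_q$ to itself, so $\partial_tv+A^2v\in C([0,T_m);L^q)$. Maximal regularity in $L^2$ gives $\partial_tv\in L^2(0,T;L^2)$ and $Av\in L^2(0,T;W_2)$ for $T<T_m$. This yields the equations, \eqref{a7}, \eqref{b3}, and $\overline{\partial_tv}=0$. Testing \eqref{b3} with $\mu$ gives \eqref{a8}. Lastly, \eqref{b1} shows that $v\in C((0,T_m);W^{3,q})$. We use the Sobolev embedding to increase $q$ and repeat this step finitely many times.
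\end{proof}

In the rest of this section we assume that $T_m<\infty$ and fix $t_1\in(0,T_m/2)$. Constants may depend on the data, on $T_m$ and on $t_1$, but not on $t<T_m$.

\begin{lemma}\label{le2}
We have $v\in L^\infty(0,T_m;H^2(\Omega))$ and $M\in L^2(0,T_m)$.
\end{lemma}

\begin{proof}
By \eqref{a8}, and by testing \eqref{a2} with $Av$,
\begin{equation}\label{b4}
\|v(t)\|_2\le\|v_0\|_2+\sqrt{tE(v_0)},\qquad\|Av\|_2\le\|\mu\|_2+\lambda\|v\|_2 .
\end{equation}
This is the first claim. It allows us to choose $\chi\in C_c^\infty(\RR)$ with $\int_\Omega\chi(v(t))\,dx\ge|\Omega|/2$ for all $t$. Testing \eqref{a1} with $\chi(v)$ and with $\mu$ gives
$$|M|\le C(1+\|\partial_tv\|_2+\|\nabla\mu\|_2),\qquad\|\nabla\mu\|_2^2\le C(1+\|\partial_tv\|_2+|M|).$$
Hence $|M|\le C(1+\|\partial_tv\|_2)$, and we conclude by \eqref{a8}.
\end{proof}

\begin{lemma}\label{le3}
For $t\in[t_1,T_m)$ put $K=K(t):=1+\sup_{[t_1,t]}\|v\|_\infty$ and $\Lambda:=1+\max_{[-K,K]}|f'|$. For every finite $\tilde q\ge q$,
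$$\|v(t)\|_{2,\tilde q}+\|\mu(t)\|_{\tilde q}\le C\Lambda K .$$
In particular, $\|v(t)\|_\infty$ is unbounded as $t\to T_m$.
\end{lemma}

\begin{proof}
Let $Y:=\sup_{[t_1,t]}\|v\|_{2,\tilde q}$. On $[t_1,t]$, interpolation gives
$$\|f(v)\|_{1,\tilde q}\le C\Lambda(K+\sqrt{KY}),\qquad\|f'(v)\mu\|_{\tilde q}\le C\Lambda(Y+\Lambda K).$$
We apply \eqref{b2} and \eqref{b1} on intervals of length $c^2\Lambda^{-2}\le t_1$ ending at points of $[2t_1,t]$, and obtain
$$Y\le C+C\big(c^{-1}\Lambda K+\sqrt{c\Lambda}\,(K+\sqrt{KY})+c\,(Y+\Lambda K)\big).$$
For a small fixed $c$, this gives $Y\le C\Lambda K$.
\end{proof}

\subsection{A Morrey estimate}

We first need a substitute for $|x-x_0|$ which satisfies the Neumann condition.

\begin{lemma}\label{le4}
Given $\ve\in(0,1)$, there are $R_0,C>0$ with the following property. Let $x_0\in\bar\Omega$, and put $R:=R_0$ if $x_0\in\Gamma$ and $R:=\min\{R_0,\operatorname{dist}(x_0,\Gamma)\}$ otherwise. There is a function $d$, smooth on $\bar\Omega\setminus\{x_0\}$, such that $\nabla d\cdot\nu=0$ on $\Gamma$,
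$$C^{-1}|x-x_0|\le d\le C|x-x_0|,\quad|\nabla d|^2\le1+\ve,\quad|\nabla^jd|\le Cd^{1-j}\ \ (j=2,3),$$
and, in $\Omega\cap B_{R/2}(x_0)$,
\begin{equation}\label{b5}
\big||\nabla d|^2-1\big|+\big|d\Delta d-(N-1)\big|+\big|d^2\nabla d\cdot\nabla\Delta d+N-1\big|\le\ve .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta$ be smooth and concave, with $\Theta(z)=z$ for $z\le2/3$ and $\Theta$ constant for $z\ge9/10$. If $x_0\in\Gamma$, take boundary normal coordinates $y(x)$ with $y(x_0)=0$ and $Dy(x_0)$ orthogonal. The function $|y|$ has zero normal derivative and satisfies \eqref{b5} with $O(|x-x_0|)$ in place of $\ve$. For small $R_0$ we may therefore take $d=d_{x_0}:=R_0\Theta(|y|/R_0)$, extended by a constant. If $\operatorname{dist}(x_0,\Gamma)\ge R_0$, we take $d=R_0\Theta(|x-x_0|/R_0)$.

Otherwise, let $x_1\in\Gamma$ be a nearest point to $x_0$ and take
$$d=R\,\Theta(|x-x_0|/R)+R\,\vartheta(d_{x_1}/R),$$
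where $\vartheta$ is smooth, $\vartheta=0$ on $[0,4]$, $0\le\vartheta'\le1$, and $\vartheta'=1$ on $[5,\infty)$. The second term vanishes in $B_R(x_0)$ and the first is constant outside this ball. Outside $B_{R/2}(x_0)$, the quantities $d$, $R+d_{x_1}$ and $|x-x_0|$ are comparable. The stated properties follow.
\end{proof}

\begin{proposition}\label{pr5}
Let $N\ge4$. If $N\ne9$, let $0<a<a_N$; if $N=9$, let $a>5$ be close enough to $5$. Then
\begin{equation}\label{b6}
\int_{\Omega\cap B_r(x_0)}\mu(t)^2\,dx\le Cr^a,\qquad t\in[t_1,T_m),\ x_0\in\bar\Omega,\ r>0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: parameters.} If $N\ne9$, put $k=0$ and $\eta=0$. If $N=9$, put $k=1/2$ and $\eta(z)=3\sqrt z-27/(4z)$. Define
$$H(z):=\frac{(N-1)(N-3)}{z^2}+k\Big(\eta'+\frac{N-1}z\eta-\eta^2\Big),\qquad c_k:=8+3k+\frac{k^2}4 .$$
Then $H(a/2)>c_k$. For $N\ne9$ this is the condition $a<a_N$. For $N=9$ it holds because
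$$H(z)=\frac{51}{32z^2}+\frac{33}{\sqrt z}-\frac{9z}2,\qquad H(5/2)>9.8>\frac{153}{16}=c_k .$$
Let $H_\ve(z):=H(z)-C_N\ve(z^{-2}+z)$, where the constant $C_N$, which depends only on $N$, comes from Step 2. We fix $\ve$ so small that $H_\ve$ is convex, $H_\ve(a/2)>c_k$, and $\kappa:=-H_\ve'(a/2)>0$. By convexity,
\begin{equation}\label{b7}
H_\ve(z)+\kappa(z-a/2)\ge c_k,\qquad z>0 .
\end{equation}

\emph{Step 2: a differential inequality.} Take $d$ and $R$ from Lemma~\ref{le4}, and let $\omega(t)\ge1/R$ solve $\omega'=\kappa\omega^5$. Set $z:=\omega d$, $w:=e^{-z}\mu$, and
$$\mathcal Sw:=Lw-|\nabla z|^2w,\qquad\mathcal Tw:=2\nabla z\cdot\nabla w+(\Delta z)w .$$
By Hardy's inequality and $\nabla d\cdot\nu=0$, multiplication by $e^{\pm z}$ is bounded on $W_2$, and the integrations by parts below produce no term on $\Gamma$ or at $x_0$. We have $L(e^{\mp z}w)=e^{\mp z}(\mathcal S\pm\mathcal T)w$. Hence \eqref{b3} and $\partial_tv=M-L\mu$ give
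\begin{align*}
\frac12\frac d{dt}\|w\|_2^2+\kappa\omega^4\int_\Omega zw^2
&=-\|\mathcal Sw\|_2^2+\|\mathcal Tw\|_2^2+M\int_\Omega e^{-z}(\mathcal S+\mathcal T)w\\
&\le-(1-\ve)\|\mathcal Sw\|_2^2+(1+\ve)\|\mathcal Tw\|_2^2+CM^2\omega^{-N}.
\end{align*}
An integration by parts shows that
$$\|\mathcal Tw\|_2^2=\omega^2\int_\Omega\Big[4(\nabla d\cdot\nabla w)^2-\big((\Delta d)^2+2\nabla d\cdot\nabla\Delta d\big)w^2\Big].$$
Let $\theta:=2(1+\ve)^2+k/2$. Since $f'\ge-\lambda$,
\begin{align*}
(1-\ve)\|\mathcal Sw\|_2^2&\ge2\theta\omega^2\int_\Omega w\,\mathcal Sw-\frac{\theta^2\omega^4}{1-\ve}\|w\|_2^2\\
&\ge2\theta\omega^2\|\nabla w\|_2^2-\big[(c_k+O(\ve))\omega^4+2\theta\lambda\omega^2\big]\|w\|_2^2 .
\end{align*}
The gradient terms add up to at most $-k\omega^2\|\nabla w\|_2^2$. With $X:=\omega\eta(z)\nabla d$, expanding $\|\nabla w+Xw\|_2^2\ge0$ gives $\|\nabla w\|_2^2\ge\int_\Omega(\operatorname{div}X-|X|^2)w^2$.

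Now put $G:=\omega^a\|w\|_2^2$ and collect these estimates in the expression for $G'/2$. By \eqref{b5}, apart from the term containing $\lambda$, the coefficient of $w^2$ in $B_{R/2}(x_0)$ is at most
$$\omega^{a+4}\big[c_k-H_\ve(z)-\kappa(z-a/2)\big]$$
for a suitable $C_N$. This is nonpositive by \eqref{b7}. Therefore
\begin{equation}\label{b8}
G'\le C\omega^2G+CM^2+C\omega^{a+4}\int_{\Omega\setminus B_{R/2}(x_0)}(z^{-2}+z)e^{-2z}\mu^2 .
\end{equation}

\emph{Step 3: conclusion.} Suppose that \eqref{b6} holds at $x_0$ for all $r\ge R$. We show that it then holds for $r<R$. By summation over dyadic annuli, the last term of \eqref{b8} is at most $C\omega^4e^{-c\omega R}$. Given $t_2\in[t_1,T_m)$ and $r<R$, take
$$\omega(t)=\big(r^4+4\kappa(t_2-t)\big)^{-1/4}$$
on the largest interval $[t_0,t_2]\subset[t_1,t_2]$ on which $\omega\ge1/R$. Then $G(t_0)\le C$. Indeed, either $t_0=t_1$, and we use H\"older's inequality with $\mu(t_1)\in L^{\tilde q}$ for large $\tilde q$; or $\omega(t_0)=1/R$, and we use \eqref{b6} for radii larger than $R$. The integrals of $\omega^2$ and $M^2$ over $[t_0,t_2]$ are bounded, and
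$$\int_{t_0}^{t_2}\omega^4e^{-c\omega R}\,dt\le\frac1\kappa\int_{1/R}^\infty e^{-c\omega R}\frac{d\omega}\omega\le C .$$
Gronwall's lemma gives $G(t_2)\le C$, which implies \eqref{b6} for the radius $r$.

If $R=R_0$, the hypothesis of this step follows from \eqref{a8}. So \eqref{b6} holds at all such points, and in particular on $\Gamma$. At any other point, a ball $B_r(x_0)$ with $r\ge R$ lies in a ball of radius $2r$ centred on $\Gamma$, so the hypothesis holds there too.
\end{proof}

\subsection{Boundedness}

We now show, under the assumptions of Theorem~\ref{th1}, that $v$ is bounded. This contradicts Lemma~\ref{le3} and proves that $T_m=\infty$.

For $N\le3$, Lemma~\ref{le2} suffices. Let $N\ge4$. By Kato's inequality,
$$(1+A)|v|\le|\mu|+|f(0)|+(1+\lambda)|v|$$
in the weak sense. The kernel of $(1+A)^{-1}$ is nonnegative and at most $C|x-y|^{2-N}$, by the Gaussian bound for the Neumann heat kernel \cite[Chap.~3]{Da1}. The last term thus contributes at most $C\|v\|_N\le\|v\|_\infty/2+C\|v\|_2$, and
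\begin{equation}\label{b9}
\|v\|_\infty\le C+C\sup_{x\in\Omega}\int_\Omega|x-y|^{2-N}|\mu(y)|\,dy .
\end{equation}
Put $\gamma:=(N-a)/2$. By \eqref{b6}, the region $r<|x-y|<2r$ contributes at most $Cr^{2-\gamma}$ to this integral. If $4\le N\le9$, Proposition~\ref{pr5} allows $a>N-4$. Then $\gamma<2$ and $v$ is bounded.

If $N\ge10$, then $\gamma>2$. By \eqref{a6} we can choose $a$ and $\tilde q$ so that $p(\gamma-2)<\gamma-N/\tilde q$. Lemma~\ref{le3} gives $\|\mu\|_{\tilde q}\le CK^p$ on $[t_1,t]$. Splitting the integral in \eqref{b9} at the radius $\rho=K^{-p/(\gamma-N/\tilde q)}$, we find
$$K\le C\big(1+\rho^{2-N/\tilde q}K^p+\rho^{2-\gamma}\big)\le C\big(1+K^{p(\gamma-2)/(\gamma-N/\tilde q)}\big).$$
Hence $K$ is bounded, and the existence part of Theorem~\ref{th1} is proved.

\section{Uniqueness}\label{sec:un}

Testing \eqref{a1} with the eigenfunctions of $A$ shows that every solution in the class \eqref{a7} satisfies \eqref{b2}. Let $v_1$ and $v_2$ be two such solutions with the same datum. By \eqref{b1} and the Lipschitz properties noted in the proof of Lemma~\ref{le1},
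$$\|(v_1-v_2)(t)\|_{2,q}\le C\int_0^t(t-\tau)^{-3/4}\|(v_1-v_2)(\tau)\|_{2,q}\,d\tau,\qquad t\le T .$$
The singular Gronwall lemma gives $v_1=v_2$. This completes the proof of Theorem~\ref{th1}.

\section{Blow-up}\label{sec:bu}

Fix $p\in(1,2)$ and set
$$\beta:=\frac1{p-1}>1,\qquad h:=\frac2N,\qquad\ve:=h^m .$$
Here $m\ge20$ is a large absolute constant, chosen in Lemma~\ref{le10}, and $N>4\beta+4$ is large. On radial functions, in the variable $s=|x|^2/(2N)$, the Laplacian is
$$D:=\partial_s+hs\,\partial_s^2 .$$
We put $P:=\partial_t+D^2$, and denote by $D^*$ and $P^*$ the formal transposes for the measure $dt\,ds$. As $h\to0$, $P$ tends to the backward heat operator.

\subsection{The potential and the initial data}

Let $\ell_j:=e^{j\sqrt h}$. We take any smooth even $F$ which equals $(r^2-1)^2/4$ on $[-r_0,r_0]$, has $F''>0$ on $[1,\infty)$, and satisfies, for all large $j$,
\begin{equation}\label{c1}
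\begin{gathered}
f'=\ell_j^{p-1}\ \text{ on }[(1+\ve)\ell_j,\ell_{j+1}],\\
f'\text{ is nondecreasing on }[\ell_j,(1+\ve)\ell_j].
\end{gathered}
\end{equation}
It has the properties listed in Theorem~\ref{th2}. Thus $f$ is a piecewise affine approximation of a power, with slightly rounded corners.

The next lemma is an instance of H\"ormander's construction \cite{Ho}. Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

\begin{lemma}\label{le6}
There are complex-valued analytic functions $\varphi,b_0,\dots,b_{2m}$ of $(\tau,s)$ near $(0,1)$, independent of $h$, with $\varphi=0$, $\varphi_\tau=2$, $\varphi_s=1$, $b_0=1$ at $(0,1)$ and $\operatorname{Im}\varphi\le-c(\tau^2+(s-1)^2)$, such that
$$\Psi(t,s):=\chi\Big(\frac t{h^{4/3}}\Big)\chi\Big(\frac{s-1}{h^{1/3}}\Big)e^{-i\varphi(t/h,s)/h}\sum_{j=0}^{2m}h^jb_j(t/h,s)$$
satisfies $|P^*\Psi|\le C\ve^2$ for small $h$.
\end{lemma}

\begin{proof}
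With $t=h\tau$ we have $e^{i\varphi/h}h^2P^*e^{-i\varphi/h}=\sum_{j=0}^4h^jL_j$, where the $L_j$ are differential operators independent of $h$. The operator $L_0$ vanishes if
$$\varphi_\tau=\mathcal H(s,\varphi_s),\qquad\mathcal H(s,\xi):=i(i\xi-s\xi^2)^2 .$$
We solve this equation by the Cauchy--Kovalevskaya theorem, with
$$\varphi(0,s)=(s-1)-\frac{7+i}{20}(s-1)^2 .$$
At $(s,\xi)=(1,1)$ we have $\mathcal H=2$, $\mathcal H_s=2+2i$, and $\mathcal H_\xi=6+2i$. Hence $\varphi_{\tau s}=-2$ and $\varphi_{\tau\tau}=-12-4i$ at $(0,1)$. So $\operatorname{Im}\varphi=-2\tau^2-(s-1)^2/20$ up to cubic terms.

Next, $L_1+\partial_\tau$ is a first-order operator in $s$ with analytic coefficients. By the same theorem we solve successively $L_1b_j=-L_2b_{j-1}-L_3b_{j-2}-L_4b_{j-3}$, with $b_j=0$ for $j<0$, $b_0(0,\cdot)=1$, and $b_j(0,\cdot)=0$ for $j>0$. The remaining error in $h^2P^*\Psi$ is $O(h^{2m+2})$. The cut-offs contribute $O(e^{-ch^{-1/3}})$.
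\end{proof}

For $\theta\in[0,1]$ and small $\delta>0$, let $v=v^\theta$ be the solution with datum
$$v_0=\theta\,\ve^{\beta+1/2}\,\delta^{-\beta}\operatorname{Re}\Psi(0,s/\delta),$$
and let $T_\theta$ be its existence time. It is radial, by uniqueness. If $T_\theta>1$, put
$$Z(\theta):=\max_{[0,1]\times\bar\Omega}s^\beta|v^\theta| .$$

\begin{proposition}\label{pr7}
If $N\ge N_p$ and $\delta$ is small enough, depending on $N$ and $F$, then:
\begin{enumerate}
\item[(i)] if $T_1>1$, then $Z(1)>\ve^\beta$;
\item[(ii)] if $\theta\in[0,1]$ and $T_\theta>1$, then $Z(\theta)\ne\ve^\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Lemma~\ref{le1}, the set $\{\theta:T_\theta>1\}$ is open in $[0,1]$ and $Z$ is continuous on it. It contains $0$, and $Z(0)=0$. By Proposition~\ref{pr7} and the intermediate value theorem, it is not the whole of $[0,1]$. Let $\theta_*$ be the least element of its complement. By Lemma~\ref{le3}, $v^{\theta_*}$ becomes unbounded at the time $T_{\theta_*}\le1$. By (ii), $Z<\ve^\beta$ on $[0,\theta_*)$, and continuous dependence gives $|v^{\theta_*}|\le\ve^\beta s^{-\beta}$.
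\end{proof}

It remains to prove Proposition~\ref{pr7}.

\subsection{Rescaling}

From now on we assume that $T_\theta>1$ and $Z(\theta)\le\ve^\beta$. A point $(t_*,s_*)$ with $t_*\le1$ and $s_*^\beta|v(t_*,s_*)|=\ve^\beta$ will be called \emph{extremal}.

Let $N$ and $F$ be fixed for the moment. We have
\begin{equation}\label{c2}
\max\{|f'(v)|,|f(v)/v|\}\le|v|^{p-1}+C_F\le2N\ve|x|^{-2}+C_F ,
\end{equation}
so $f'(v)$ is bounded in $L^2(\Omega)$. Also $\|v_0\|_2^2+E(v_0)=O(\delta^{N/2-2\beta-2})$. By \eqref{a8} and \eqref{b4},
\begin{equation}\label{c3}
\sup_{[0,1]}\big(\|v\|_{H^2}+|M|\big)\to0\quad\text{as }\delta\to0,\text{ uniformly in }\theta .
\end{equation}
As $v$ is radial, it tends to zero uniformly away from the origin. Hence $s_*\to0$ at extremal points.

Let $(t_*,s_*)$ be either an extremal point or the point $(0,\delta)$. Extend $v$ by $v_0$ for negative times and set
\begin{gather*}
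K:=(\ve/s_*)^\beta,\qquad u(t,s):=K^{-1}v(t_*+s_*^2t,s_*s),\\
g(z):=s_*K^{-1}f(Kz),\qquad t_-:=-t_*/s_*^2,\qquad t_+:=(1-t_*)/s_*^2 .
\end{gather*}
For $\delta$ small enough, the following holds for $t\le t_+$ and $0<s<1/h$, with $C$ independent of $N$, $F$ and $\delta$:
\begin{gather}
|u|\le s^{-\beta},\qquad|g'(z)|\le\ve(1+|z|^{p-1}),\label{c4}\\
Pu=D(g(u))+g'(u)\big(Du-g(u)\big)+e,\quad|e|\le\ve^2,\quad\text{for }t>t_-,\label{c5}\\
|u|+h^2s^2|Pu|\le C\ve^{1/2}s^{-\beta}\quad\text{for }t<t_- .\label{c6}
\end{gather}
Moreover $g$ is odd, and on $[h,\infty)$ the function $g'/\ve$ has the form \eqref{c1} with $\ell_j$ replaced by $\ell_j/K$.

We record a crude regularity bound. Let $Q\subset(-\infty,t_+]\times(0,\infty)$ be a compact rectangle, and cover it by rectangles of size $h^2\times h$. Around $(\bar t,\bar s)$ use the variables $t=\bar t+h^2y$, $s=\bar s+hx$. The equation becomes
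$$u_y+(\partial_x+s\partial_x^2)^2u=\partial_x(c_1u_x)+c_2u_{xx}+c_3u_x+c_4,$$
with measurable coefficients $c_j$ bounded uniformly in $h$. Interior energy estimates, which involve only earlier times, bound $u$ locally in $L^2_yH^3_x\cap H^1_yH^{-1}_x$. Thus $u$ is bounded by a fixed power of $1/h$ in $L^2_tH^3_s\cap H^1_tH^{-1}_s$ on $Q$. This space is embedded in $H^\vartheta_tH_s^{3-4\vartheta}$ for $0<\vartheta<1$. Taking $\vartheta=9/16$ and $\vartheta=1/5$, we find an absolute constant $n_0$, independent of $m$, such that
\begin{equation}\label{c7}
\|u\|_{C^{1/16}(Q)}+\|u_s\|_{H^{1/5}(Q)}+\|u_{ss}\|_{H^{1/5}(Q)}\le C_Qh^{-n_0}.
\end{equation}

The next lemma ensures that $t_+\ge1/h$ for small $\delta$. Its proof is the usual compactness argument of partial regularity theory, cf.\ \cite{Li}.

\begin{lemma}\label{le8}
For fixed $N$ and $F$ and small $\delta$, every extremal point has $t_*\le1/2$.
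\end{lemma}

\begin{proof}
Suppose that $t_*>1/2$. For $r\le1/2$ put
\begin{gather*}
v_r(t,x):=r^{2\beta}v(t_*+r^4t,rx)\quad\text{on }Q_1,\qquad Q_\rho:=(-\rho^4,0)\times B_\rho,\\
\phi(r):=\|v_r\|_{L^2(Q_1)}+r^{2\beta+4}\sup|M| .
\end{gather*}
We claim that there are $\vartheta,\eta\in(0,1/4)$, independent of $\delta$, $\theta$ and $t_*$, such that $\phi(\vartheta r)\le\phi(r)$ whenever $r\le\eta$ and $\phi(r)\le\eta$.

Consider any sequence along which $r\to0$ and $\phi(r)\to0$. The functions $w:=v_r/\phi(r)$ solve
$$\partial_tw+(-\Delta+V_1)(-\Delta+V_2)w=\tilde M(t),\qquad|\tilde M|\le1,$$
where $V_1=r^2f'(v)$ and $V_2=r^2f(v)/v$. By \eqref{c2},
$$|V_j|\le|v_r|^{p-1}+C_Fr^2\le2N\ve|x|^{-2}+C_Fr^2 .$$
So $V_j\to0$ in $L^2(Q_1)$, by dominated convergence. Rellich's inequality $\||x|^{-2}\psi\|_2\le\frac4{N(N-4)}\|\Delta\psi\|_2$ shows that the singular part of $V_j$ is a small perturbation of $\Delta$. The Caccioppoli inequality therefore bounds $w$ in $L^2H^2\cap H^1H^{-2}$ on $Q_{1/2}$. A subsequence converges strongly in $L^2(Q_{1/2})$ to a function $w_\infty$ with $|\partial_tw_\infty+\Delta^2w_\infty|\le1$ and $L^2$-norm at most $1$. Thus $|w_\infty|\le C_N$ on $Q_{1/4}$, and $\limsup\phi(\vartheta r)/\phi(r)\le C_N'\vartheta^{2\beta}$. Choosing $\vartheta$ small proves the claim.

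By \eqref{c3}, $\phi(\eta)\to0$ as $\delta\to0$. Iterating the claim gives $\sup_{r\le\eta}\phi(r)\to0$. On the other hand, $|u(0,1)|=1$, and \eqref{c7} gives a modulus of continuity for $u$ on $[-1,0]\times[1/2,2]$ which is independent of $\delta$. So $\phi(2\sqrt{2Ns_*})$ is bounded below, a contradiction.
\end{proof}

\subsection{The limit of large dimension}

We now let $h\to0$ along a sequence, with $\delta$ so small for each $h$ that \eqref{c4}-\eqref{c7} hold and $t_+\ge1/h$. The domains of the functions $u$ then exhaust $\Pi:=\RR\times(0,\infty)$. From here on, constants do not depend on $h$, $F$ or $\delta$. We first show that $P$ is hypoelliptic uniformly in $h$.

\begin{lemma}\label{le9}
For every $k$ there is $k'$ with the following property. If smooth functions $w=w_h$ are bounded in $L^2_{\rm loc}(\Pi)$ and $Pw$ is bounded in $C^{k'}_{\rm loc}(\Pi)$ as $h\to0$, then $w$ is bounded in $C^k_{\rm loc}(\Pi)$.
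\end{lemma}

\begin{proof}
Write $w\in(a,b)$ if $\psi w$ is bounded in $H^a(\RR_t;H^b(\RR_s))$ as $h\to0$ for every $\psi\in C_c^\infty(\Pi)$.

\emph{Step 1: if $w,Dw\in(a,b)$, then $w\in(a,b+1)$.} We have $D=\partial_s\mathcal E$ with $\mathcal E:=1-h+hs\partial_s$. Hence $\mathcal Ew\in(a,b+1)$, then $hw\in(a,b+1)$, and then $\mathcal E(\psi w)\in(a,b+1)$. The symmetric part of $s\partial_s$ is bounded on $H^{b+1}(\RR)$, as one sees by Fourier transform. Thus $\operatorname{Re}\langle\mathcal Ez,z\rangle\ge(1-Ch)\|z\|^2$ in that space, and the claim follows.

\emph{Step 2: an estimate in one variable.} Let $I'\Subset I\Subset(0,\infty)$ be intervals, and let $\zeta=\zeta_1+i\zeta_2$ with $|\zeta_1|=|\zeta_2|$ and $|\zeta|\ge1$. We claim that
\begin{equation}\label{c8}
|\zeta|\,\|z\|^2_{L^2(I')}\le C\big(\|(D+\zeta)z\|_{L^2(I)}^2+\|z\|_{L^2(I)}^2\big).
\end{equation}
We have $D=(1-h)\partial_s+h\partial_ss\partial_s$ and $[\partial_ss\partial_s,\partial_s]=-\partial_s^2$. So, for $z$ compactly supported in $I$,
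$$\|(D+\zeta)z\|^2=\|(1-h)z'+i\zeta_2z\|^2+\|h(sz')'+\zeta_1z\|^2+h(1-h)\|z'\|^2 .$$
The first and third terms control $h|\zeta|^2\|z\|^2$. Pairing $h(sz')'+\zeta_1z$ with $z$, we see that the second and third control $|\zeta|\|z\|^2$. Thus
\begin{equation}\label{c9}
|\zeta|(1+h|\zeta|)\|z\|^2\le C\|(D+\zeta)z\|^2 .
\end{equation}
For general $z$, pairing $(D+\zeta)z$ with $z$ times a squared cut-off bounds $h\|z'\|^2$ on interior subintervals by $C(\|(D+\zeta)z\|^2+|\zeta|\|z\|^2)$. Hence, for $\psi\in C_c^\infty(I)$,
$$\|(D+\zeta)(\psi z)\|^2\le C\big(\|(D+\zeta)z\|^2+(1+h|\zeta|)\|z\|^2\big).$$
Applying \eqref{c9} to $\psi z$ gives \eqref{c8}.

\emph{Step 3: iteration.} Suppose that $w\in(a+\frac12,0)$ and $Dw,Pw\in(a,0)$. Let $\hat w(\xi,s)$ be the Fourier transform in time of $\psi(t)w$, with $\psi\in C_c^\infty(\RR)$. For $|\xi|\ge1$, let $\zeta^2=-i\xi$ and $z_\pm:=(D\pm\zeta)\hat w$. Then $(D\mp\zeta)z_\pm$ is the transform of $\psi Pw+\psi'w$. We apply \eqref{c8} to $z_\pm$, multiply by $|\xi|^{2a}$ and integrate. Since $|\zeta|=|\xi|^{1/2}$, we get $w\in(a+\frac34,0)$ and $Dw\in(a+\frac14,0)$.

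We can start with $a=-1$. Indeed, $Dw\in(0,-2)$ and $D^2w=Pw-\partial_tw\in(-1,0)$, so two applications of Step 1 give $Dw\in(-1,0)$. Therefore $w,Dw\in(a,0)$ with $a$ as large as we wish, provided that $k'$ is large. Finally, if $w,Dw,Pw\in(a,b)$, then $D^2w\in(a-1,b)$, and Step 1 gives $w,Dw\in(a-1,b+1)$. We conclude by iteration and the Sobolev embedding.
\end{proof}

\begin{lemma}\label{le10}
If $m$ is large enough, there are smooth functions $\tilde u$, bounded in $C^{20}_{\rm loc}(\Pi)$, such that $P\tilde u\to0$ locally uniformly and, for each compact $Q\subset\Pi$,
\begin{equation}\label{c10}
\|u-\tilde u\|_{L^\infty(Q)}+\|D(u-\tilde u)\|_{L^2(Q)}\le C_Qh^{20}.
\end{equation}
\end{lemma}

\begin{proof}
We mollify along the symmetries of $P$. Let $\chi_0$ be a standard mollifier, let $\rho:=h^{16(n_0+20)}$, and put
$$\tilde u(t,s):=\iint u\big(e^{2\rho b}t+\rho a,e^{\rho b}s\big)\chi_0(a)\chi_0(b)\,da\,db .$$
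Then \eqref{c10} follows from \eqref{c7}. The function $P\tilde u$ is the same average of $e^{2\rho b}Pu$. This average is an integral operator whose kernel has derivatives of order $j$ locally bounded by $C\rho^{-2-j}$. By \eqref{c4}-\eqref{c7}, $Pu=Dg_1+g_2$, with $g_1$ and $g_2$ of size $O(\ve^{1/2}h^{-n_0-2})$ in $L^1_{\rm loc}$. Hence
$$\|P\tilde u\|_{C^{k'}(Q)}\le C\rho^{-k'-4}h^{m/2-n_0-2},$$
where $k'$ corresponds to $k=20$ in Lemma~\ref{le9}. We fix $m$ so large that the right-hand side tends to zero, and apply that lemma. Note that $m>2n_0+4$.
\end{proof}

The condition $p<2$ enters through the following property of the limit equation.

\begin{lemma}\label{le11}
Let $U\not\equiv0$ solve $U_t+U_{ss}=0$ in $\Pi$, with $|U|\le s^{-\beta}$ and $\beta>1$. There is a point at which $U_s=0$, $U_{ss}\ne0$ and $U\ne0$.
\end{lemma}

\begin{proof}
We reverse time, so that $U$ solves the heat equation; in particular it is analytic in $s$.

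Suppose that $U_s(t,\cdot)$ never changes sign. Then each $U(t,\cdot)$ is monotone and tends to zero, so it is positive, negative, or identically zero. We may assume that $U(0,\cdot)>0$. By the strong maximum principle, $U>0$ for all $t\ge0$, and so $U_s\le0$ there. Thus $U$ is a supersolution of the Neumann problem on $(1,\infty)$. Comparison gives $U(t,\sqrt t)\ge ct^{-1/2}$ for large $t$, which contradicts $\beta>1$.

Among all points at which $U_s(t,\cdot)$ changes sign, choose one, $(t_0,s_0)$, where the order $n$ of the zero is least. For $t$ near $t_0$ there is a sign change at some $s(t)$ near $s_0$. Its order is at most $n$, hence equal to $n$. The implicit function theorem, applied to $\partial_s^nU$, shows that $s(t)$ is smooth. If $n\ge2$, differentiating $\partial_s^{n-1}U(t,s(t))=0$ gives $\partial_s^{n+1}U(t,s(t))=0$, which is false. So $n=1$. Finally, $\frac d{dt}U(t,s(t))=U_{ss}\ne0$, so $U\ne0$ at some point of this curve.
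\end{proof}

\subsection{Proof of Proposition~\ref{pr7}}

If (i) fails, we rescale $v^1$ around $(0,\delta)$. Then $t_-=0$ and $u(0,\cdot)=\ve^{1/2}\operatorname{Re}\Psi(0,\cdot)$. We multiply \eqref{c5} by $\Psi$ and integrate over $t>0$. By Lemma~\ref{le6}, \eqref{c4} and \eqref{c7},
$$c\,\ve^{1/2}h\le\operatorname{Re}\int u(0,s)\Psi(0,s)\,ds\le C\ve h^{-n_0-1}.$$
Since $m>2n_0+4$, this is impossible for small $h$.

Suppose now that (ii) fails, for arbitrarily small $\delta$, along a sequence $N\to\infty$. We rescale around extremal points, so that $|u(0,1)|=1$.

\emph{Step 1: a spatial extremum meets a corner of $g$.} By Lemma~\ref{le10}, a subsequence of $\tilde u$ converges in $C^{19}_{\rm loc}(\Pi)$ to a solution $U$ of $U_t+U_{ss}=0$ with $|U|\le s^{-\beta}$ and $|U(0,1)|=1$. Let $(t_0,s_0)$ be given by Lemma~\ref{le11}. As $g$ is odd, we may assume that $U(t_0,s_0)>0$. By \eqref{c6}, a fixed neighbourhood of this point lies in $\{t>t_-\}$ for small $h$.

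In such a neighbourhood the zeros of $\tilde u_s$ form a curve parametrized by $t$. The derivative of $\tilde u$ along it is close to $-U_{ss}(t_0,s_0)\ne0$. The numbers $\ell_j/K$ have spacing of order $\sqrt h$ near $U(t_0,s_0)$. So there are points $(t_h,s_h)\to(t_0,s_0)$ on this curve at which $\tilde u$ equals one of these numbers, say $\ell$. We replace $(t,s)$ by $(t_h+s_h^2t,s_hs)$ in the arguments of $u$ and $\tilde u$. In \eqref{c5} this only multiplies $g$ by $s_h$ and $e$ by $s_h^2$. At $(0,1)$ we now have
\begin{equation}\label{c11}
\tilde u=\ell,\qquad\tilde u_s=0,\qquad\tilde u_t\to c_*,\qquad\tilde u_{ss}\to-c_*,\qquad c_*\ne0 .
\end{equation}

\emph{Step 2: testing with $\Psi$.} On the support of $\Psi$, both $u$ and $\tilde u$ are within $Ch^{2/3}\ll\sqrt h$ of $\ell$. In that range, by \eqref{c1},
$$g(z)=g(\ell)+J_0(z-\ell)+J(z-\ell)_++O(\ve^2),$$
with $|J_0|\le C\ve$ and $c\ve\sqrt h\le J\le C\ve$. Moreover $g'(z)=J_0+J\mathbf 1_{\{z>\ell\}}$ unless $0\le z-\ell\le C\ve$. By \eqref{c10}, $g'(u)$ differs from $J_0+J\mathbf 1_{\{\tilde u>\ell\}}$ only where $|\tilde u-\ell|\le Ch^{20}$. This set has measure $O(h^{20})$, because $|\tilde u_t|\ge c$.

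We test \eqref{c5} with $\Psi$. Using \eqref{c10}, $|P^*\Psi|\le C\ve^2$ and $|\Psi|+h|D^*\Psi|\le C$, we obtain
$$2J_0\iint\Psi D\tilde u+J\,\mathcal I=O(\ve h^{19}),$$
where
$$\mathcal I:=\iint\Big[(\tilde u-\ell)_+D^*\Psi+\mathbf 1_{\{\tilde u>\ell\}}\Psi D\tilde u\Big]dt\,ds .$$
In $\iint\Psi D\tilde u$, each integration by parts in $t$ gains a factor $h^{2/3}$, so this integral is $O(h^5)$. Consequently
\begin{equation}\label{c12}
\mathcal I=O(h^{9/2}).
\end{equation}
Replacing $\tilde u-\ell$ by $\ell-\tilde u$ changes $\mathcal I$ by $-2\iint\Psi D\tilde u=O(h^5)$. We may therefore assume that $c_*>0$.

\emph{Step 3: evaluation of $\mathcal I$.} Put $t=h^2y$, $s=1+hx$, and
$$w:=h^{-2}(\tilde u-\ell),\qquad\tilde D:=\partial_x+s\partial_x^2,\qquad\Phi:=h^{-1}\varphi(hy,1+hx).$$
Write $\Psi=be^{-i\Phi}$. On the support of $b$, where $|x|,|y|\le2h^{-2/3}$, we have $\operatorname{Im}\Phi\le0$, and $\Phi_y\to2$, $\Phi_x\to1$, $w_y\to c_*$ uniformly. There we also have $|w_x|\le C(1+|x|)$ and, for the derivatives used below,
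$$\partial^\alpha b=O(h^{2|\alpha|/3}),\qquad\partial^\alpha\Phi=O(h^{|\alpha|-1}),\qquad\partial_y^j\partial_x^lw=O(h^{2j+l-2}),$$
provided that $|\alpha|\ge1$ and $2j+l\ge2$. By \eqref{c11}, on compact sets and with derivatives,
$$b\to1,\qquad\Phi\to2y+x,\qquad w\to c_*(y-x^2/2),\qquad\tilde Dw\to-c_*(x+1).$$
The set $\{w>0\}$ is of the form $\{y>Y(x)\}$, where $Y(0)=Y'(0)=0$, $Y''\to1$ uniformly, and the higher derivatives of $Y$ are $O(h)$. Computing $\tilde D(w_+)$ in the sense of distributions, we get
$$h^{-4}\mathcal I=\iint_{y>Y(x)}2b\,(\tilde Dw)\,e^{-i\Phi}\,dy\,dx+\int\Big[\frac{s\,w_x^2}{w_y}\,b\,e^{-i\Phi}\Big]_{y=Y(x)}dx .$$
In the first term we integrate by parts four times in $y$, using $e^{-i\Phi}=-(i\Phi_y)^{-1}\partial_ye^{-i\Phi}$. The remaining double integral is $O(h^{8/3}h^{-2/3}h^{-4/3})=o(1)$. The first boundary term has amplitude $2b\tilde Dw/(i\Phi_y)$, and the other amplitudes tend to zero on compact sets. Thus
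$$h^{-4}\mathcal I=\int B_h(x)e^{-i\Theta_h(x)}\,dx+o(1),\qquad\Theta_h(x):=\Phi(Y(x),x),$$
where, in $C^5_{\rm loc}(\RR)$,
$$\Theta_h\to x^2+x,\qquad B_h\to c_*(x^2+ix+i).$$
On the support of $B_h$ we have $Y(x)\le2h^{-2/3}$, hence $|x|+|Y'|\le Ch^{-1/3}$. The bounds above then give, on this support,
$$|B_h^{(j)}|\le C(1+x^2),\qquad|\Theta_h^{(j+2)}|\le C\qquad(0\le j\le4),$$
and $|\Theta_h'|\ge|x|$ for $|x|\ge2$. We split the integral with a fixed cut-off and integrate by parts four times in the part where $|x|\ge2$. The resulting integrand is bounded by $Cx^{-2}$, so we may pass to the limit. The result is a Fresnel integral, which we compute by setting $x=z-1/2$ and using $\int z^2e^{-iz^2}dz=-\frac i2\int e^{-iz^2}dz$:
\begin{align*}
\lim_{h\to0}h^{-4}\mathcal I&=c_*\int_\RR(x^2+ix+i)e^{-i(x^2+x)}dx\\
&=c_*e^{i/4}\int_\RR\Big(z^2+\frac14+\frac i2\Big)e^{-iz^2}dz=\frac{c_*\sqrt\pi}4\,e^{i(1-\pi)/4}\ne0 .
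\end{align*}
This contradicts \eqref{c12}. Proposition~\ref{pr7}, and with it Theorem~\ref{th2}, is proved. \qed

\end{document}
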